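# A short proof of the entropy bound for Dehn twists on tree plumbings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong, Wang and Xue proved that a word in Dehn twists on a tree plumbing of copies of $T^*S^2$ forces at least as much topological entropy as the same word on the plumbed surface. Their proof rests on the Seidel–Smith localization theorem. We replace localization by a local rotation, which puts all fixed Floer generators in one degree, and a few lines of linear algebra. We also shorten the proof of their entropy theorem for K3 surfaces.

## 1. Introduction

Let $\Gamma$ be a finite tree. Let $W$ be the plumbing of copies of $D^*S^2$ along $\Gamma$, with core spheres $L_v$ and completion $\widehat W$. Let $\Sigma$ be a plumbing of annuli $D^*S^1$ along $\Gamma$, for any cyclic orders at the vertices, with core curves $\gamma_v$.

A word $\beta$ in the Artin generators of $\Gamma$ gives a product $\Phi$ of Dehn twists in the $L_v$, and the corresponding product $\phi$ of twists in the $\gamma_v$. Let $M_\beta$ be the action of $\phi$ on $H_1(\Sigma;\mathbb R)$, and $\rho(M_\beta)$ its spectral radius.

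Let $\Lambda_\beta$ be the maximum of $1$ and the numbers $\lambda_Y^{1/p_Y}$. Here $Y$ runs over the pseudo-Anosov pieces of $\phi$, $p_Y$ is the period of $Y$, and $\lambda_Y$ is the stretch factor of the first return map.

**Theorem 1** ([GWX2, Theorem C]). *Every $f\in\operatorname{Symp}_c(\widehat W)$ symplectically isotopic to $\Phi$ satisfies*
$$h_{\rm top}(f)\ \ge\ \log\Lambda_\beta\ \ge\ \log\rho(M_\beta).$$
*In particular this holds for every representative of $[\Phi]$ in $\operatorname{Symp}_c(\operatorname{int}W)$.*

Entropy is measured on any compact set containing the support.

The paper [GWX2] has five lettered theorems, and Theorem 1 is the one announced by its title. The entropy bound of Theorem D is its ADE case, since the completed Milnor fibre is $\widehat W$ and the monodromy is $\Phi$. The other entropy result, Theorem E, is reproved in Section 5. Theorems A and B and the faithfulness assertion of Theorem D do not concern entropy and are not treated here.

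### Previous work

Positive entropy for Penner-type words on chains of spheres was proved in [GWX1] and by Kim and Kwon [KK]. The only proof of Theorem 1 that I know is that of [GWX2]. It has four steps:

1. Embed $W$ in a Lefschetz stabilization of $\Sigma$.
2. Apply Keating's comparison of Floer ranks [K, Theorem 2.7].
3. Compute Floer homology on $\Sigma$ by a theorem of de Silva, Robbin and Salamon.
4. Pass to entropy using Lagrangian tomographs [CGG] and the theorems of Thurston and Yomdin.

The difficulty lies in step 2, which Keating deduces from the localization theorem of Seidel and Smith [SS]. That theorem needs a stable normal trivialization, equivariant Floer cohomology, and a localization map built from higher-dimensional moduli spaces. The recent approach to localization of Bao, Lawson and Mak [BLM] also needs a stable normal trivialization and moduli spaces of all dimensions.

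### What is new

We prove Theorem 1 using only the ordinary Floer complex. We need no localization theorem, equivariant Floer cohomology, normal trivialization, Lefschetz fibration, surface Floer homology or tomograph.

The new step is Lemma 2. Khovanov and Seidel [KS, §5] treated the case in which every intersection point is fixed by an involution. We allow arbitrary additional intersection points, by rotating one Lagrangian until all the fixed ones have the same degree. Seidel and Smith also move Lagrangians in the normal direction, in order to trivialize the normal data along the whole fixed set. We adjust only the total index, one point at a time.

## 2. Standard facts

The proof of Theorem 1 quotes four results. In the first two, $(M,\theta)$ is a four-dimensional Liouville domain, $D$ is a properly embedded Lagrangian disc with $\theta|_D=0$, and $Q$ is a Lagrangian sphere in the interior. Almost complex structures are compatible, and of contact type near $\partial M$.

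**(F) Floer homology** (see [KS, §5]). Suppose $D$ and $Q$ are transverse and $J=(J_t)$ is regular. Counting holomorphic strips of index one defines a differential on the $\mathbb F_2$-vector space with basis $D\cap Q$. Its homology $HF(D,Q)$ is unchanged by changing $J$, by attaching a collar to $M$, or by a Lagrangian isotopy of $Q$. (Such an isotopy is Hamiltonian, since $H^1(Q)=0$.)

**(R) Regularity** ([KS, Proposition 5.13]). Suppose also that an involution $\iota$ preserves $\theta$, $D$ and $Q$. Then there is an $\iota$-invariant $J$ for which every strip not contained in the fixed set is regular.

**(Y) Yomdin's inequality** [Y]. If $f$ is a $C^\infty$ diffeomorphism of a closed manifold and $S$ is a compact surface in it, then
$$h_{\rm top}(f)\ge\limsup_{n\to\infty} \tfrac1n\log\operatorname{Area}(f^nS).$$
By doubling, this also holds for compactly supported diffeomorphisms.

**(T) Thurston's growth theorem** ([FLP, Exposé 11]). Let $\|c\|$ denote the cyclically reduced length of a closed curve $c$ in a fixed free basis of $\pi_1(\Sigma)$. If $c$ is simple and essential, then $\|\phi^nc\|^{1/n}$ converges. The limit is the maximum of $1$ and the numbers $\lambda_Y^{1/p_Y}$, over the pseudo-Anosov pieces $Y$ off which $c$ cannot be isotoped.

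The cores fill $\Sigma$, so each pseudo-Anosov piece meets some core essentially. Hence
$$\max_w\ \lim_{n\to\infty}\|\phi^n\gamma_w\|^{1/n}=\Lambda_\beta. \tag{1}$$
For the annulus both sides equal $1$.

## 3. Fixed intersection points bound the Floer rank

Keep $M,D,Q$ as above, without assuming transversality. Let $\iota$ be an involution preserving $\theta$, $D$ and $Q$, whose fixed set $F$ is a surface. Put $\delta=D\cap F$ and $c=Q\cap F$.

A *Whitney disc in $F$* is a continuous map $[0,1]^2\to F$ taking the bottom side into $\delta$, the top side into $c$, and the vertical sides to two distinct points of $\delta\cap c$.

**Lemma 2.** *Suppose that $M$ is simply connected with $c_1(M)=0$, that $\delta$ and $c$ are transverse in $F$, and that there is no Whitney disc in $F$. Then*
$$\dim HF(D,Q)\ge\#(\delta\cap c).$$

*Proof.* We may assume that there is a point $x_0\in\delta\cap c$. Since $M,D,Q$ are simply connected and $c_1=0$, any two transverse intersection points have a well-defined relative Maslov index in $\mathbb Z$. The involution preserves these indices.

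*Step 1: rotate.* Around each $x\in\delta\cap c$ choose a Darboux ball in which $\iota(z_1,z_2)=(z_1,-z_2)$. Take these balls disjoint. The Lagrangian planes $T_xD$ and $T_xQ$ are invariant, so each is the sum of a real line in the $z_1$-plane and a real line in the $z_2$-plane. The two lines in the $z_1$-plane are transverse by hypothesis.

Let $\chi$ be an invariant cutoff supported in the ball and equal to $1$ near $x$. The Hamiltonian flow of $\frac12\chi|z_2|^2$ commutes with $\iota$, fixes $F$ pointwise, and rotates the $z_2$-plane near $x$. Moving $Q$ by this flow therefore keeps $Q$ invariant and leaves $c$ unchanged.

Small rotations make $D$ and $Q$ transverse at every $x\in\delta\cap c$. Give $x_0$ degree $0$. For $x\ne x_0$, a further rotation through $k\pi$ moves $T_xQ$ around a loop of Maslov index $\pm k$, and so changes the degree of $x$ by $\pm k$. Choose $k\in\mathbb Z$ separately at each point so that **every point of $\delta\cap c$ has degree $0$**.

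The rotations may create intersection points outside $F$. We need no information about them.

*Step 2: choose invariant data.* The rest of $D\cap Q$ is a compact subset of $M\setminus F$, where $\iota$ acts freely. A small invariant Hamiltonian perturbation supported in $M\setminus F$ makes $Q$ transverse to $D$.

Choose $J$ by (R). A holomorphic strip contained in $F$ has equal ends, since there is no Whitney disc. By exactness it is constant, hence regular. So $J$ is regular.

We obtain a graded Floer complex $(C,d)$ on which $\iota$ acts by a degree-preserving chain map permuting the basis. There are $m=\#(\delta\cap c)$ fixed basis elements, all of degree $0$.

*Step 3: linear algebra.* This is the classical Smith argument. Put $N=1+\iota$, so that $N^2=0$ and $Nd=dN$. Over the field $\mathbb F_2(t)$, the operator $\partial=d+tN$ satisfies $\partial^2=0$.

Filter by degree. The associated graded differential is $tN$, whose homology has the fixed generators as a basis. This homology lies in a single degree, so the spectral sequence has no further differentials, and $\dim H(\partial)=m$.

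Every nonzero minor of $d$ is the value at $t=0$ of a minor of $\partial$. Thus $\operatorname{rank}d\le\operatorname{rank}\partial$, and
$$\dim HF(D,Q)=\dim C-2\operatorname{rank}d\ \ge\ \dim C-2\operatorname{rank}\partial=m.\qquad\blacksquare$$

## 4. Proof of Theorem 1

### The involution

Let the reflection of the round sphere in its equator act on each $D^*S^2$ by cotangent lift. The completion $\widehat W$ with its cores does not depend on the positions of the plumbing discs, so centre them on the equators, in the cyclic orders used for $\Sigma$. On each disc use coordinates $(q_1,q_2)$, where $q_1$ extends the coordinate used to plumb $\Sigma$ and the reflection is $q_2\mapsto-q_2$.

The gluing map $(q,p)\mapsto(p,-q)$ commutes with the reflections. Use invariant cutoffs to round the corners and to match the Liouville forms near the plumbing regions. We get an involution $\iota$ of $\widehat W$ that preserves the Liouville form $\theta$ and has fixed set $\widehat\Sigma$.

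The model Dehn twist is defined by the round geodesic flow, and the equator is a geodesic. So the twist in $L_v$ commutes with $\iota$ and restricts to the twist in $\gamma_v$. Therefore $\Phi^nL_w$ is an invariant sphere, and
$$\Phi^nL_w\cap\widehat\Sigma=\phi^n\gamma_w. \tag{2}$$
Since $W$ retracts onto a tree of Lagrangian spheres, it is simply connected and $c_1(W)=0$.

Choose $u_v\in\gamma_v$ and a small disc $U_v\subset L_v$ around it, away from the plumbing regions. Then $T^*U_v\subset\widehat W$, with its canonical Liouville form. Write $D_u$ for the fibre over $u\in U_v$, and put
$$D_v=D_{u_v},\qquad \delta_v=D_v\cap\widehat\Sigma.$$

Cutting each $\gamma_v$ at $u_v$ turns the union of the core curves into a tree. So the arcs $\delta_v$ cut $\Sigma$ into a disc. We compute $\|\cdot\|$ in the dual free basis of $\pi_1(\Sigma)$, in which a closed curve is represented by its word of crossings with the arcs.

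### Floer rank bounds word length

**Lemma 3.** *Let $Q\subset\widehat W$ be an invariant Lagrangian sphere meeting $\widehat\Sigma$ in a circle $c$. Then $\sum_v\dim HF(D_v,Q)\ge\|c\|$.*

*Proof.* By a compactly supported smooth isotopy, move the arcs $\delta_v$ to a system $\delta_v'$ with the fewest transverse crossings with $c$. The cyclic crossing word of $c$ is then reduced. Otherwise a segment of $c$ would return to the same side of the same arc and cut off a bigon, and an innermost bigon could be removed. Hence
$$\sum_v\#(\delta'_v\cap c)=\|c\|.$$

The universal cover of the surface is a tree of discs glued along lifted arcs. A lift of $c$ never backtracks in this tree, so it meets each lifted arc at most once. A Whitney disc would lift to give two such meetings. So there is no Whitney disc for $\delta_v'$ and $c$.

Fix $v$. We make the isotopy $\delta^t$ from $\delta_v$ to $\delta'_v$ Hamiltonian, as in [K, Lemma 2.4]. On an end of $\widehat\Sigma$ we have $\theta=r\,dy$, and $\delta_v$ contains a ray $y=y_0$. Replace this ray in $\delta^t$ by the graph $y=y_0+\kappa(t)b(r)$, where $b$ is a bump function of integral $1$, supported beyond $c$ and beyond the support of the isotopy.

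This changes $\int_{\delta^t}\theta$ by $\pm\kappa(t)$. Choose $\kappa$ so that the integral vanishes for all $t$; then $\kappa(0)=0$. Taking $b$ low and wide keeps the arcs embedded. The crossings with $c$ are unchanged, and there is still no Whitney disc.

The corrected isotopy has zero flux, so it is generated by a compactly supported Hamiltonian on $\widehat\Sigma$. Extend this function to $\widehat W$ with compact support and average it under $\iota$. The resulting flow $\psi_t$ commutes with $\iota$ and extends the flow on $\widehat\Sigma$.

Apply Lemma 2 to $D_v$ and $\psi_1^{-1}Q$, in a large truncation of $\widehat W$. It gives $\dim HF(D_v,Q)\ge\#(\delta_v'\cap c)$. Sum over $v$. $\blacksquare$

### From Floer rank to entropy

We integrate over cotangent fibres, as Frauenfelder and Schlenk do in [FS]. Let $S=f^nL_w$. This sphere is Lagrangian isotopic to $\Phi^nL_w$ and lies in a compact set independent of $n$.

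By Sard's theorem, $D_u$ is transverse to $S$ for almost every $u\in U_v$. The cotangent lift of an isotopy supported in $U_v$ carries $D_u$ to $D_v$, and moves $S$ by a Lagrangian isotopy. So for these $u$, (F) gives
$$\#(S\cap D_u)\ge\dim HF(D_v,\Phi^nL_w).$$

Apply the area formula to the projections $S\cap T^*U_v\to U_v$, and then use Lemma 3 and (2). For constants $C_1,C_2>0$ independent of $n$,
$$\operatorname{Area}(f^nL_w)\ \ge\ C_1\sum_v\int_{U_v}\#(S\cap D_u)\,du\ \ge\ C_2\,\|\phi^n\gamma_w\|.$$
By (Y) and (1), $h_{\rm top}(f)\ge\log\Lambda_\beta$.

Finally, the classes $[\gamma_v]$ form a basis of $H_1(\Sigma;\mathbb R)$. In this basis the $\ell^1$-norm of $M_\beta^n[\gamma_w]$ is at most $\|\phi^n\gamma_w\|$. So (1) gives $\rho(M_\beta)\le\Lambda_\beta$. This proves Theorem 1. $\blacksquare$

## 5. K3 surfaces

This section is independent of Sections 3 and 4. Let $X$ be a projective K3 surface whose Kähler class is a positive multiple of an ample class. Suppose that $X$ contains Lagrangian spheres $L_v$, again called cores, indexed by a tree with at least two vertices. Adjacent cores meet once transversely, and other pairs are disjoint.

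Write $A_i$ and $B_j$ for the cores of the two colours. Let $C$ be the adjacency block, and put
$$\sigma=\|C\|_2,\qquad a=\prod_i\tau_{A_i},\qquad b=\prod_j\tau_{B_j}.$$
For integers $p,q\ge1$, set
$$\Psi=a^{2p}b^{-2q},\qquad \lambda=1+2pq\sigma^2+2\sqrt{pq\sigma^2(1+pq\sigma^2)}.$$
Fix adjacent cores $A\in\{A_i\}$ and $B\in\{B_j\}$, and let $K_0=\tau_AB$. Write $h(P,Q)=\dim HF_X^*(P,Q)$, over the complex Novikov field.

**Theorem 4** ([GWX2, Theorem E], stated there for ADE trees). *For every $v$,*
$$\lim_{n\to\infty}\tfrac1n\log h(L_v,\Psi^nK_0)=\log\lambda .$$
*For $k\neq0$, every $f$ symplectically isotopic to $\Psi^k$ has $h_{\rm top}(f)\ge|k|\log\lambda>0$. Each $\Psi^k$ is smoothly isotopic to the identity, and so acts trivially on integral cohomology.*

We use the same foundations as [GWX2] and reach the same rank recurrence. The simplification is to twist a whole colour at once and use a convexity inequality in place of the edge-by-edge induction.

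### Foundations

We take the following from Seidel [S2, §8 and Proposition 9.4]. Rescaling the symplectic form and extending his coefficient field change no dimensions.

- Graded Lagrangian spheres are objects of a triangulated category with $\operatorname{Hom}^*=HF_X^*$.
- The rank $h$ is symmetric. It is invariant under Hamiltonian isotopy of either sphere and under applying a symplectomorphism to both. For transverse spheres it is at most the number of intersection points.
- $\operatorname{Hom}^*(L,L)$ has one generator in each of the degrees $0$ and $2$. In particular spheres are indecomposable.
- There is an exact triangle whose first map is evaluation:
$$\operatorname{Hom}^*(L,K)\otimes L\to K\to\tau_LK. \tag{3}$$

Grade the cores along the tree so that both generators of each edge have degree $1$.

For a vertex $v$, let $g\in\{a,b\}$ be the twist product of the opposite colour, and let $N_v=\bigoplus_{w\sim v}L_w$. With suitable gradings there are exact triangles
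$$N_v[-1]\to L_v\to gL_v,\qquad g^{-1}L_v\to L_v\to N_v[1], \tag{4}$$
in which the maps between $L_v$ and $N_v$ are the edge generators.

To see this, suppose $h(L,Y)=1$. By (3), $\tau_LY$ is the cone of the generator of $\operatorname{Hom}^*(L,Y)$. By (3) for $K=\tau_L^{-1}Y$, the sphere $\tau_L^{-1}Y$ is a shifted cone of an element of $\operatorname{Hom}^*(Y,L)$, which is nonzero by indecomposability. Now apply the factors of $g^{\pm1}$ one at a time. Cores of one colour are mutually orthogonal, so earlier cones do not change the morphisms to or from the next core. The octahedral axiom gives (4).

### Convexity

For a sphere $K$, put $r_v(K)=h(K,L_v)$ and $s_v(K)=\sum_{w\sim v}r_w(K)$. Let $\mathrm{in}_v$ and $\mathrm{out}_v$ be the ranks of the maps induced on $\operatorname{Hom}^*(K,-)$ by $N_v[-1]\to L_v$ and $L_v\to N_v[1]$. By (4),
$$\begin{aligned}r_v(gK)&=r_v(K)+s_v(K)-2\,\mathrm{out}_v,\\ r_v(g^{-1}K)&=r_v(K)+s_v(K)-2\,\mathrm{in}_v.\end{aligned} \tag{5}$$

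**Lemma 5.** *If $K$ is not isomorphic to a shift of $L_v$, then $r_v(gK)+r_v(g^{-1}K)\ge2r_v(K)$.*

*Proof.* Write $L=L_v$. As in [GWX2], we first show that each $u\in\operatorname{Hom}^2(L,L)$ annihilates $\operatorname{Hom}^*(K,L)$.

Apply $\operatorname{Hom}^*(-,L)$ to (3). The three groups have dimensions $2r_v,r_v,r_v$, so the map induced by evaluation is injective. Thus if $uy\ne0$ for a homogeneous $y\in\operatorname{Hom}^*(K,L)$, then $uyx\neq0$ for some homogeneous $x\in\operatorname{Hom}^*(L,K)$. By degrees, $yx$ is a nonzero scalar. Then $L$ is a summand of a shift of the indecomposable $K$, contrary to hypothesis.

The composite $L\to N_v[1]\to L[2]$ therefore induces zero. Hence $\mathrm{in}_v+\mathrm{out}_v\le s_v(K)$. Add the two equations (5). $\blacksquare$

Call $K$ *good* if all the edge generators $B_j\to A_i[1]$ induce zero on $\operatorname{Hom}^*(K,-)$. Put $x(K)=(h(K,A_i))_i$ and $y(K)=(h(K,B_j))_j$. The map $a$ preserves $x$, and $b$ preserves $y$. By (5),
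$$K\text{ is good}\iff y(aK)=y(K)+C^{\mathsf T}x(K)\iff x(b^{-1}K)=x(K)+Cy(K). \tag{6}$$

Suppose that $K$ is good and that $aK$ is not a shift of a core. Lemma 5, applied to $aK$, gives componentwise
$$y(a^2K)\ge2y(aK)-y(K)=y(aK)+C^{\mathsf T}x(aK).$$
By (5) equality holds, so $aK$ is good. In the same way, $b^{-1}K$ is good unless it is a shift of a core.

### Proof of Theorem 4

*The sphere $K_0$ is good.* Use the triangle $B\to K_0\to A$ and the equality $h(K_0,A)=h(B,A)=1$. They show that:

- $\operatorname{Hom}^*(K_0,A)$ is one-dimensional, in degree $0$;
- $\operatorname{Hom}^*(K_0,B)$ is one-dimensional, in degree $2$;
- morphisms from $K_0$ to any other core have degree $1$.

So the degree-one maps from the $B$-colour to the $A$-colour vanish.

*The sphere $K_1=b^{-1}K_0$ is good.* By (6), $h(K_1,A)\ge2$. So if $K_1$ were a shift of a core, that core would be $A$, and $K_0$ would be a shift of $bA$. Both $K_0$ and $bA$ are extensions of sums of cores, so there are no morphisms of negative degree between them, and the shift would be zero. But (4) gives $\operatorname{Hom}^0(bA,B)\ne0$, whereas $\operatorname{Hom}^0(K_0,B)=0$.

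*All later spheres are good.* The number $h(\cdot,A)+h(\cdot,B)$ is at most $3$ on a core and at least $3$ on $K_1$. By (6) it strictly increases with each further application of $a$ or $b^{-1}$. By induction, no sphere so obtained is a shift of a core, and all are good.

*Growth.* By (6), the vector $(x,y)$ of $\Psi^nK_0$ is obtained from that of $K_0$ by applying the $n$th power of
$$\begin{pmatrix}I&2qC\\2pC^{\mathsf T}&I+4pq\,C^{\mathsf T}C\end{pmatrix}.$$
This matrix is primitive, because its diagonal is positive and the tree is connected. Take positive vectors $\mathbf u,\mathbf v$ with $C\mathbf v=\sigma\mathbf u$ and $C^{\mathsf T}\mathbf u=\sigma\mathbf v$. On the span of $(\mathbf u,0)$ and $(0,\mathbf v)$, it acts by a positive $2\times2$ matrix of determinant $1$ and trace $2+4pq\sigma^2$. Its Perron eigenvalue is therefore $\lambda$, and the Perron–Frobenius theorem gives the stated limit.

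*Entropy.* We use an explicit form of the Crofton argument of [CGG]. Identify a small neighbourhood of a core $L$ with
$$V=\{(\xi,\eta)\in S^2\times\mathbb R^3:\ \eta\perp\xi,\ |\eta|<\varepsilon\}.$$
For $e\in\mathbb R^3$ with $|e|<\varepsilon$, let $P_e\subset V$ be the graph of the differential of $\xi\mapsto\langle e,\xi\rangle$. It is Hamiltonian isotopic to $L$.

For a Lagrangian sphere $S$, consider the map
$$(S\cap V)\times(-\varepsilon,\varepsilon)\to\mathbb R^3,\qquad(\xi,\eta,t)\mapsto\eta+t\xi.$$
Its Jacobian is bounded independently of $S$. Its fibre over $e$ is $S\cap P_e$, and this intersection is transverse when $e$ is a regular value. The area formula gives $\operatorname{Area}(S)\ge C_3\,h(L,S)$, with $C_3>0$ independent of $S$.

For $k>0$, take $S=f^nK_0$, which is Hamiltonian isotopic to $\Psi^{kn}K_0$. Then (Y) gives $h_{\rm top}(f)\ge k\log\lambda$. For $k<0$, apply this to $f^{-1}$.

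*Smooth triviality.* The square of a four-dimensional Dehn twist is smoothly isotopic to the identity [S1], and $\Psi$ is a product of even powers of Dehn twists. $\blacksquare$
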